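\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\floatstyle{boxed}
\restylefloat{figure}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\title{Simulating Random Walks in the Streaming Model:\\ A Short Proof via Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the simulation of a $t$-step random walk on an undirected graph whose
edges are read once, in arbitrary order. Jin (ITCS 2019) showed that $O(n\sqrt t)$
words of memory suffice for $\ell_1$ error $2^{-\Omega(\sqrt t)}$, and gave a
trade-off for every smaller error. We give a short, self-contained proof of the
full trade-off, with multiple edges allowed. The algorithm is Jin's. Its analysis,
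which originally reversed sums over walks, is reduced to a one-line inequality and
a single union bound. The inequality needs only that the degree vector is
stationary, so the same proof covers Eulerian directed graphs.
\end{abstract}

\section{Introduction}

A graph that is too large to store can often still be read as a stream of edges.
Since many graph algorithms are built on random walks, one would like to know how
much of the stream must be remembered in order to generate such a walk.

Das Sarma, Gollapudi and Panigrahy~\cite{dgp} studied this question with multiple
passes. With one pass, the folklore solution keeps $t$ random out-neighbors of each
of the $n$ vertices. Jin~\cite{jin} proved that this is nearly optimal for directed
graphs, whereas for undirected graphs $O(n\sqrt t)$ words suffice and
$\Omega(n\sqrt t)$ bits are needed (for constant error and $t=O(n^2)$). Later,
Chen et al.~\cite{chen} reached $\widetilde O(n\sqrt t)$ space on directed graphs
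by using a second pass, and Kallaugher, Kapralov and Price~\cite{kkp} treated
randomly ordered streams. For the one-pass upper bound, we know of no proof other
than the original one.

In this paper we give a simpler proof of that upper bound, which is the main
theorem of~\cite{jin}. Section~\ref{secres} states the result and compares the two
arguments.

\subsection{One-pass streaming model}

The input is a graph on a known set $V$ of $n$ vertices. Its $m$ edges arrive one
at a time and are never deleted (the \emph{insertion-only} model). Multiple edges
and self-loops are allowed. The walk length $t\ge1$ and the error $0<\eps\le1$ are
given before the stream, and the starting vertex is given after it. Memory is
measured in the worst case, in \emph{words} of $\Theta(\log\max\{n,m\})$ bits. The
walk is written to the output as it is generated. Logarithms are to base $2$.

We read an undirected edge between $u\ne v$ as the two \emph{arcs} $(u,v)$ and
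$(v,u)$, and a self-loop at $u$ as one arc $(u,u)$.

\subsection{Random walks}

Write $f(u,v)$ for the number of arcs from $u$ to $v$, and put
$d(u)=\sum_v f(u,v)$. A directed graph is \emph{Eulerian} if $\sum_u f(u,v)=d(v)$
for every $v$; connectivity is not required. Every undirected graph is Eulerian,
because its $f$ is symmetric. In an Eulerian graph a vertex with $d(u)=0$ is
isolated. We assume that the walk does not start at such a vertex, and leave these
vertices out of the analysis.

The random walk has transition matrix $P(u,v)=f(u,v)/d(u)$. The Eulerian condition
says that the row vector $d$ satisfies $dP=d$. Hence
\begin{equation}\label{stationary}
  \sum_{v} d(v)\,P^{j}(v,u)=d(u)\qquad\text{for all $u$ and all $j\ge0$.}
\end{equation}
An algorithm simulates the walk \emph{within error $\eps$} if, for each starting
vertex $v_0$, the distribution of its output $(v_0,\dots,v_t)$ is at $\ell_1$
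distance at most $\eps$ from that of the random walk.

\subsection{Our results}\label{secres}

\begin{theorem}\label{main}
Let $q=2+\log(1/\eps)/\sqrt t$. There is a one-pass insertion-only algorithm that
simulates a $t$-step random walk within error $\eps$ on any undirected graph, and
more generally on any Eulerian directed graph, with
\[
  O\!\left(n\sqrt t\cdot\frac{q}{\log q}\right)
\]
words of memory. For $\eps=2^{-\Theta(\sqrt t)}$ this is $O(n\sqrt t)$ words.
\end{theorem}

The undirected case is exactly Theorem~4 of~\cite{jin}. We take the algorithm from
that paper: it combines Misra--Gries counters~\cite{mg} with reservoir
sampling~\cite{vitter}, and we reprove the little that is needed about both. What
is new is the proof that no vertex runs out of samples.

The original proof of this fact has two stages. The first conditions on the first
visit to each vertex, to reduce to a walk that starts at the failing vertex. The
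second conditions on the first step, expands the failure probability as a sum over
minimal failing walks, and reverses each of them. It then recognizes the reversed
sum as the probability of a different event for a second random walk, and applies
a binomial union bound to that event.

We apply the binomial union bound directly to the walk being simulated, and need
neither the reduction nor the reversal. Their place is taken by
Lemma~\ref{return}, a one-line consequence of~\eqref{stationary}. The principle
behind the lemma is that a measure lying below a stationary measure stays below
it. This is familiar from ``warm starts'' in Markov chain sampling, as in Lov\'asz
and Simonovits~\cite{ls}. Bounds of order $\sqrt t$ on the number of visits to a
vertex also appear in~\cite{dnpt}, with a factor of the degree, and
in~\cite{chen}, for vertices that are rarely revisited quickly. We use neither
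bound.

\section{Undirected and Eulerian graphs in the insertion-only model}

\subsection{The algorithm}

\paragraph*{Intuition}
We store some arcs explicitly, and keep $k$ random samples from the other arcs out
of each vertex. The danger is that the walk comes back to a vertex $u$ so often
that its samples are exhausted. We choose the stored arcs so that the mass sent by
a sampled step from $u$ lies below the stationary measure $d(\cdot)/(k\,d(u))$,
whose value at $u$ is $1/k$. This allows about $t/k$ returns to $u$, and $k$
samples can serve them once $k$ is of order $\sqrt t$.

\paragraph*{Description of the algorithm}
Fix an integer $k\ge1$. Every arriving arc is first \emph{stored}. Whenever the
stored arcs into some vertex come from $k$ different vertices, we \emph{evict} one
arc from each of these $k$ vertices. Every vertex $u$ keeps $k$ reservoir samples
$a_{u,1},\dots,a_{u,k}$ of the endpoints of its evicted outgoing arcs. The
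simulation either follows a stored arc or uses up one sample.

Figure~\ref{fig:alg} gives the details. There $h(u,v)$ counts the stored arcs from
$u$ to $v$, and only its nonzero entries are kept in memory. The counters $r(u)$
and $c(u)$ count the arcs out of $u$ that were evicted and the samples of $u$ that
were requested. All counters start at $0$. After a failure, the output is completed
arbitrarily.

\begin{figure}[ht]
\begin{algorithmic}
\Procedure{Insert}{$u,v$}\Comment{called on every arc of the stream}
  \State increase $d(u)$ and $h(u,v)$ by $1$
  \If{exactly $k$ vertices $w$ have $h(w,v)>0$}
    \For{each of these $w$}\Comment{evict one arc $(w,v)$}
      \State decrease $h(w,v)$ by $1$, and increase $r(w)$ by $1$
      \State independently for $j=1,\dots,k$, set $a_{w,j}\gets v$ with probability $1/r(w)$
    \EndFor
  \EndIf
\EndProcedure
\Procedure{Walk}{$v_0$}
  \For{$i=0,\dots,t-1$}
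    \State $u\gets v_i$
    \If{a fresh coin with heads probability $r(u)/d(u)$ shows heads}
      \State increase $c(u)$ by $1$, and fail if $c(u)>k$
      \State $v_{i+1}\gets a_{u,c(u)}$\Comment{step $i$ is \emph{sampled}}
    \Else
      \State choose $v_{i+1}=v$ with probability proportional to $h(u,v)$
    \EndIf
  \EndFor
\EndProcedure
\end{algorithmic}
\caption{Reading the stream and generating the walk}\label{fig:alg}
\end{figure}

At the end of the stream, let $g(u,v)=f(u,v)-h(u,v)$ be the number of evicted arcs
from $u$ to $v$, so that $r(u)=\sum_v g(u,v)$. The evictions depend only on the
stream, so $g$, $h$ and $r$ are not random.

\begin{lemma}\label{sketch}
The stream is processed in $O(nk)$ words, and $g(u,v)\le d(v)/k$ for all $u,v$. The
samples $a_{u,j}$ with $r(u)>0$ are mutually independent, and
$\P[a_{u,j}=v]=g(u,v)/r(u)$.
\end{lemma}

\begin{proof}
After each insertion, fewer than $k$ vertices have a stored arc into $v$: if the
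number reaches $k$, then the new arc is the only stored one of its kind, and it is
evicted. So $h$ never has more than $nk$ nonzero entries, which gives the space
bound.

A round of evictions at $v$ removes $k$ of the $d(v)$ arcs into $v$, so there are
at most $d(v)/k$ such rounds. Each of them removes at most one arc $(u,v)$.

Finally, different samples use different coins, and $a_{u,j}$ ends up holding the
endpoint of the $\ell$-th evicted arc out of $u$ with probability
$\frac1\ell\prod_{p=\ell+1}^{r(u)}(1-\frac1p)=\frac1{r(u)}$.
\end{proof}

\subsection{Bounding the error}

For the analysis, extend each list $a_{u,1},\dots,a_{u,k}$ with infinitely many
further independent samples, and run \textsc{Walk} without the failure test. Call
this the \emph{ideal walk}. No sample is read twice. Therefore, given the whole
history up to a visit to $u$, the next step is a sampled step to $v$ with
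probability $g(u,v)/d(u)$, and an unsampled step to $v$ with probability
$h(u,v)/d(u)$. As $g+h=f$, the ideal walk is a perfect random walk. The algorithm
agrees with it unless it makes more than $k$ sampled steps out of one vertex. All
probabilities below refer to the ideal walk.

\begin{lemma}\label{return}
For every vertex $u$ and every $j\ge1$,
\[
  \P[\text{step $0$ is sampled and $v_j=u$}\mid v_0=u]\le\frac1k.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{sketch} and~\eqref{stationary}, this probability is
\[
  \sum_v\frac{g(u,v)}{d(u)}\,P^{j-1}(v,u)
  \;\le\;\frac{1}{k\,d(u)}\sum_v d(v)\,P^{j-1}(v,u)\;=\;\frac1k.\qedhere
\]
\end{proof}

\begin{lemma}\label{error}
The algorithm simulates the walk within error $(6t/k^2)^k$.
\end{lemma}

\begin{proof}
Fix the starting vertex. If the algorithm fails, then there are a vertex $u$ and
times $0\le i_1<\dots<i_k<t$ at each of which the ideal walk takes a sampled step
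out of $u$. For fixed $u$ and fixed times, apply the Markov property and
Lemma~\ref{return} to each of the $k-1$ intervals $[i_\ell,i_{\ell+1}]$. This shows
that the event has probability at most $\P[v_{i_1}=u]\cdot k^{-(k-1)}$. Since
$\sum_u\P[v_{i_1}=u]=1$, the union bound gives
\[
  \P[\text{failure}]\le\binom tk k^{-(k-1)}\le k\left(\frac{et}{k^2}\right)^{k}.
\]
The $\ell_1$ error is at most twice the failure probability. Now use $2k\le2^k$ and
$2e<6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k=\lceil5\sqrt t\,q/\log q\rceil$. Since $\log q=2\log\sqrt q\le2\sqrt q$, we
have $k^2\ge\frac{25}{4}tq\ge6tq$. By Lemma~\ref{error}, the error is at most
\[
  q^{-k}=2^{-k\log q}\le2^{-q\sqrt t}\le\eps.
\]
By Lemma~\ref{sketch}, the stream is processed in $O(nk)=O(n\sqrt t\,q/\log q)$
words. The counters $c(u)\le k+1$ and $i<t\le k^2$ used by \textsc{Walk} fit in the
same bound.
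\end{proof}

\section{Conclusion}

The error bound rests on two facts: the degree vector is stationary, and
$g(u,v)\le d(v)/k$. The shorter proof leaves two questions from~\cite{jin}
unanswered.
\begin{itemize}
\item Is perfect simulation possible with $O(n\sqrt t)$ words in the worst case?
Lemma~\ref{return} makes frequent returns unlikely, but a perfect simulator would
still have to produce them with the right probability.
\item For simple undirected graphs and constant error, Theorem~\ref{main} uses
$O(n\sqrt t\log n)$ bits, against a lower bound of $\Omega(n\sqrt t)$. Which is the
right order?
\end{itemize}

\end{document}
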